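\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L^{M}_{p,q}}
\newcommand{\W}{\mathbf W}
\newcommand{\I}{\mathbf I}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1.}}

\title{\bf Removable sets for a class of elliptic equations with mixed absorption-reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the compact sets $K\subset\R^N$ which are removable for the nonnegative solutions of $-\Delta u+u^p-M|\nabla u|^q=0$, when $1<q<p$ and $M>0$. The non-removable sets are those which carry a probability measure $\nu$ whose Wolff potentials satisfy $(\W_{2,p'}[\nu])^{\frac{q-1}{p-1}}\le C+\kappa\W_{1,q'}[\nu]$. The value of $\kappa$ plays no role if $q\ne\frac{2p}{p+1}$. If $q=\frac{2p}{p+1}$, the necessary and the sufficient condition hold with values of $\kappa$ comparable to $M$. In that case, whenever points are removable, no Bessel capacity and no Hausdorff measure describes the removable sets, and the known lower bound for the dimension of a singular set is optimal if and only if it is an integer.
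\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 35J62, 35B60, 31C15, 28A78.\smallskip

\noindent{\it Keywords:} Elliptic equations, removable singularities, Bessel capacities, Wolff potentials, Hausdorff dimension.

\tableofcontents

\section{Introduction}

Let $K$ be a nonempty compact subset of $\R^N$, $N\ge2$. This article deals with the nonnegative $C^2$ solutions of
\begin{equation}\label{E}
\LL u:=-\Delta u+u^p-M|\nabla u|^q=0
\end{equation}
outside $K$, where $M>0$ and $1<q<p$. We call $K$ {\it removable} if, for every open set $\Omega\supset K$, every nonnegative solution in $\Omega\setminus K$ is the restriction of a nonnegative $C^2$ solution in $\Omega$. Our purpose is to describe the removable sets for all these values of the parameters. We write $b'=\frac b{b-1}$, we denote by $\capa_{k,b}$ the Bessel capacity in $\R^N$ of order $k$ and power $b$, and we set
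\[
\alpha=\frac2{p-1},\qquad s=N-2p'.
\]
Thus $s>0$ means that $N\geq 3$ and $p>\frac N{N-2}$.\smallskip

When $M=0$ the answer is classical. Brezis and V\'eron \cite{BV} showed that points are removable if $s\ge0$. Baras and Pierre \cite{BP} proved that $K$ is removable if and only if $\capa_{2,p'}(K)=0$, and that otherwise $\Delta u=u^p$ has a nontrivial nonnegative solution in $\R^N\setminus K$. The Riccati equation $-\Delta u=M|\nabla u|^q$ is governed by another capacity, namely $\capa_{1,q'}$, see \cite{HMV}.

When $M>0$ the two nonlinear terms compete. The problem was taken up by Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV1}, and their results depend on the position of $q$ with respect to $\frac{2p}{p+1}$, the exponent for which \eqref{E} is scale invariant. They assume that $\capa_{2,r'}(K)=0$ for some $r\in(\frac N{N-2},p)$, and that either $q<\frac{2p}{p+1}$, or $q=\frac{2p}{p+1}$ and $2r'>n$, where
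\begin{equation}\label{n}
n=n(M):=2p'\left(1+\Big(\frac M{p+1}\Big)^{\frac{p+1}p}\right).
\end{equation}
They conclude that solutions extend across $K$ in the sense of distributions, and as $C^2$ functions if moreover $r\le\frac{2N}{N-2}$. For $q=\frac{2p}{p+1}$ and $s>0$, points are removable exactly when $n<N$, that is when
\[
M<m^*:=(p+1)\Big(\frac{(N-2)p-N}{2p}\Big)^{\frac p{p+1}}.
\]
Isolated singularities are analysed in \cite{BGV2}, and sufficient conditions of the same type for boundary sets are given in \cite{BGV3}. To our knowledge no necessary and sufficient condition was known for general compact sets. In the scale invariant case, the sets of zero $\capa_{2,p'}$-capacity with dimension between $N-n$ and $s$ were left undecided.\smallskip

Our criterion compares the Wolff potentials of the two capacities above. For a positive measure $\nu$ let
\[
\W_{k,b}[\nu](x)=\int_0^1\Big(\frac{\nu(B_t(x))}{t^{N-kb}}\Big)^{\frac1{b-1}}\frac{dt}t .
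\]
Given $\kappa>0$, we say that $K$ satisfies $(W_\kappa)$ if there exist a probability measure $\nu$ supported in $K$ and a constant $C$ such that
\begin{equation}\tag{$W_\kappa$}
\big(\W_{2,p'}[\nu]\big)^{\frac{q-1}{p-1}}\le C+\kappa\,\W_{1,q'}[\nu]\qquad\text{a.e. in }\R^N .
\end{equation}
Both potentials are finite almost everywhere. If the last term is dropped, the condition is equivalent to $\capa_{2,p'}(K)>0$, by the theorem of Hedberg and Wolff \cite{HW}, \cite[Section 4.5]{AH}.

\begin{theorem}\label{T1}
Let $N\ge2$ and $1<q<p$. There exists $c_1=c_1(N,p)\ge1$ such that the following holds for every $M>0$ and every nonempty compact set $K\subset\R^N$.\smallskip

\noindent (i) If $K$ satisfies $(W_{M/c_1})$, then $K$ is not removable.\smallskip

\noindent (ii) If $K$ is not removable, then $K$ satisfies $(W_{c_1M})$.\smallskip

\noindent If $q\ne\frac{2p}{p+1}$, or if $s\le0$, the condition $(W_\kappa)$ does not depend on $\kappa$.
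\end{theorem}

Below the scale invariant exponent we recover exactly the condition of Baras and Pierre. Above it no set is removable, because of the singular solutions constructed in \cite{BGV2}.

\begin{corollary}\label{C1}
Let $1<q<\frac{2p}{p+1}$ and $M>0$. Then $K$ is removable if and only if $\capa_{2,p'}(K)=0$.
\end{corollary}

The main content of Theorem \ref{T1} is the scale invariant case. There it determines, up to a factor independent of $K$, the value of $M$ at which $K$ ceases to be removable.

\begin{corollary}\label{C2}
Let $q=\frac{2p}{p+1}$ and $s>0$. For every $K$ there is $M(K)\in[0,m^*]$ such that $K$ is removable for $0<M<M(K)$ and is not removable for $M>M(K)$. If $\kappa(K)$ is the infimum of the numbers $\kappa$ for which $(W_\kappa)$ holds, then
\[
c_1^{-1}\kappa(K)\le M(K)\le c_1\kappa(K).
\]
In particular, a set with $\HH^s(K)>0$ is not removable for any $M>0$.
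\end{corollary}

Recall that a set with $\HH^s(K)<\infty$ is removable for $M=0$. Next we show that the capacitary framework cannot be kept.

\begin{theorem}\label{T2}
Let $q=\frac{2p}{p+1}$, $s>0$ and $0<M<m^*$.\smallskip

\noindent (i) There is a non-removable self-similar set of dimension less than $s$.\smallskip

\noindent (ii) For every $d\in(0,s)$ there is a removable set $K$ with $0<\HH^d(K)<\infty$.\smallskip

\noindent The removable sets are not the compact null sets of any Bessel capacity, nor of any Hausdorff measure $\HH^h$.
\end{theorem}

Finally we decide when the exponent $n$ found in \cite{BGV1} is optimal. The answer is arithmetic.

\begin{theorem}\label{T3}
Let $q=\frac{2p}{p+1}$, $s>0$ and $0<M<m^*$. Let $d_M$ be the infimum of the Hausdorff dimensions of the non-removable compact sets. Then $N-n\le d_M<s$, and
\[
d_M=N-n\quad\text{if and only if}\quad n\text{ is an integer.}
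\]
\end{theorem}

We do not determine the best constant $c_1$, nor the value of $d_M$ when $n$ is not an integer.\smallskip

The proof of Theorem \ref{T1} uses functions which are superpositions, over all dyadic scales $2^{-j}$, of pieces of Newtonian potentials of measures $\mu_j$ supported in $K$. The measure changes with the scale: in passing to a larger scale it gains mass through the gradient term and loses mass through the absorption. For (i), the $\mu_j$ are obtained by dividing $\nu$ by a power of its truncated Wolff potential. For (ii), they solve a finite-dimensional fixed point problem, and $\nu$ is a limit of the measures obtained at scale one.

Several ingredients come from earlier work. The use of convex changes of unknown to absorb the gradient term, and the resulting exponent $n$, are from \cite{BGV1}. Pointwise inequalities of the type $\I_2[v^p]\le Cv$ are central in \cite{BC,HMV,KV}, and the summation by parts in Lemma \ref{Lpt} is familiar from proofs of Wolff's inequality \cite{COV}. Theorem \ref{T3} rests on the classical computation for isoparametric functions \cite{Se}. A related rigidity, which forces integer dimensions for regularized distance functions, appears in \cite{DEM}.

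\section{Removable singularities}

The letters $c$ and $C$ stand for positive constants which may change from line to line, and $A\approx B$ means $cA\le B\le CA$. Balls are open, and $d_K(x)=\dist(x,K)$.

\subsection{A priori estimates and singular solutions}

In this subsection $1<q\le\frac{2p}{p+1}$ and $M\ge0$. By \cite[Proposition 2.1]{BGV1}, a nonnegative solution in an open set $G$ satisfies the Keller--Osserman type estimate
\begin{equation}\label{KO}
u(x)\le C(N,p,q)\max\big\{M^{\frac1{p-q}}\delta^{-\frac q{p-q}},\,\delta^{-\alpha}\big\},\qquad\delta=\dist(x,\partial G).
\end{equation}
Thus the only nonnegative solution in $\R^N$ is $0$, and nonnegative solutions in $\R^N\setminus K$ tend to $0$ at infinity.

A {\it subsolution} is a continuous function $\underline u\ge0$ which is $C^2$ and satisfies $\LL\underline u\le0$ in $\{\underline u>0\}$. If $\overline u\ge0$ is $C^2$ and $\LL\overline u\ge0$, then $\underline u-\overline u$ has no positive interior maximum, since at such a point the gradients agree and $\underline u^p\le\overline u^p$. We refer to this fact as the comparison principle.

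\begin{lemma}\label{Lsub}
If $\capa_{2,p'}(K)=0$, every nonnegative solution which is bounded near $K$ extends across $K$. For any $K$, the following are equivalent:\smallskip

\noindent (a) $K$ is not removable;

\noindent (b) there is a nontrivial subsolution in $\R^N\setminus K$;

\noindent (c) there is a nontrivial nonnegative solution in $\R^N\setminus K$.
\end{lemma}

\begin{proof}
If $\capa_{2,p'}(K)=0$, then $\dim_HK\le s<N-2$. Hence there are smooth functions $0\le\eta_i\le1$, vanishing near $K$, with $1-\eta_i\to0$ in $W^{1,2}(\R^N)$. Let $u$ be bounded near $K$ and let $\zeta$ be a cut-off function. Testing \eqref{E} with $u\zeta^2\eta_i^2$ and using $q<2$, we see that $u$ is $W^{1,2}$ across $K$. Testing with $\zeta\eta_i$, we see that it is a weak solution across $K$. Bounded weak solutions are $C^2$ \cite{LU}.

(a)$\Rightarrow$(b). If $\capa_{2,p'}(K)>0$, the solution of Baras and Pierre is a subsolution. Otherwise some solution $u$ in a set $\Omega\setminus K$ is unbounded near $K$. Take an open set $K\subset\Omega'\Subset\Omega$ and extend $(u-1-\max_{\partial\Omega'}u)_+$ by $0$ outside $\Omega'$.

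(b)$\Rightarrow$(c). Exhaust $\R^N\setminus K$ by smooth bounded open sets $G_i$. Nonnegative constants are supersolutions and $0$ is a solution. By \cite{BMP} and \cite{LU}, there is a nonnegative classical solution $u_i$ in $G_i$ with the constant boundary value $\max_{\overline G_i}\underline u$. By comparison $u_i\ge\underline u$. By \eqref{KO} and interior estimates, a subsequence converges to a solution $u\ge\underline u$.

(c)$\Rightarrow$(a). An extension would be a nontrivial nonnegative solution in $\R^N$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}: the case $q\ne\frac{2p}{p+1}$}\label{Snc}

Assume first $q<\frac{2p}{p+1}$, that is $q'>2p'$. With $a(t)=t^{-s}\nu(B_t(x))$ we have
\[
\W_{2,p'}[\nu](x)=\int_0^1a^{p-1}\frac{dt}t,\qquad\W_{1,q'}[\nu](x)=\int_0^1t^{(q'-2p')(q-1)}a^{q-1}\frac{dt}t.
\]
H\"older's inequality on a short interval $(0,t_0)$ gives, for every $\epsilon>0$,
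$\W_{1,q'}[\nu]\le C_\epsilon+\epsilon(\W_{2,p'}[\nu])^{\frac{q-1}{p-1}}$.
So $(W_\kappa)$ says that $\W_{2,p'}[\nu]$ is bounded (a.e., hence everywhere by lower semicontinuity). It is therefore equivalent to $\capa_{2,p'}(K)>0$. If this capacity is positive, $K$ is not removable by \cite{BP} and Lemma \ref{Lsub}.

Suppose that the capacity is zero and that $K$ is not removable. By Lemma \ref{Lsub} there is a solution $u$ in $\R^N\setminus K$ which is unbounded near $K$. Choose $\delta>0$ with $p_1:=\frac{(1+\delta)q}{2-q}<p$. By Young's inequality,
\[
M|\nabla u|^q\le(1+u)^{-1-\delta}|\nabla u|^2+C(1+u)^{p_1}.
\]
Let $h(0)=0$ and $h'(t)=\exp\int_0^t(1+\tau)^{-1-\delta}d\tau$, so that $1\le h'\le e^{1/\delta}$. For $t_1$ large,
\[
\Delta h(u)\ge h'(u)\big(u^p-C(1+u)^{p_1}\big)\ge c\,h(u)^p\qquad\text{in }\{u>t_1\}.
\]
A small multiple of $(h(u)-h(t_1))_+$ is then a nontrivial subsolution for $M=0$. By Lemma \ref{Lsub}, this contradicts the theorem of Baras and Pierre.\smallskip

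Assume now $\frac{2p}{p+1}<q<p$. It is proved in \cite{BGV2} that \eqref{E} has a positive solution in $\R^N\setminus\{0\}$ such that $|x|^{\frac q{p-q}}u(x)$ has a positive limit at $0$. Translating the singularity to a point of $\partial K$, we see that $K$ is not removable. On the other hand, a Dirac mass satisfies $(W_\kappa)$ for every $\kappa$. Indeed, if $N<2p'$ the left-hand side is bounded. If $N\ge2p'>q'$, it is $o(|x|^{-(N-q')(q-1)})$ near the pole, while $\W_{1,q'}[\delta_0]\approx|x|^{-(N-q')(q-1)}$. \qed

\subsection{The case $q=\frac{2p}{p+1}$: dyadic potentials}

From now on $q=\frac{2p}{p+1}$. Then
\[
q'=2p'=\alpha+2=\alpha p,\qquad(p+1)(q-1)=p-1=\frac{2(q-1)}{2-q},\qquad(\alpha+1)(q-1)=1.
\]
Put $\theta=(\frac M{p+1})^{\frac{p+1}p}$ and
\[
\Psi(t)=\frac1\alpha\big(p\theta(\alpha t)^2-M(\alpha t)^q+1\big),\qquad t\ge0.
\]
By the weighted arithmetic-geometric mean inequality, $\Psi\ge0$ and $\Psi$ vanishes only at $t_*=1/(\alpha\sqrt\theta)$. A direct computation gives, for positive $w$,
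\begin{equation}\label{w}
\LL(w^{-\alpha})=\alpha w^{-\alpha-2}\big(w\Delta w-(n-1)|\nabla w|^2+\Psi(|\nabla w|)\big).
\end{equation}
Hence $(t_*|x|)^{-\alpha}$ is a subsolution in $\R^N\setminus\{0\}$ if $n\ge N$, and then no set is removable. If $s\le0$ this happens for every $M>0$. In that case a Dirac mass satisfies $(W_\kappa)$ for every $\kappa$, since its two potentials are bounded if $s<0$ and equal to $(\ln\frac1{|x|})_+$ if $s=0$. This proves Theorem \ref{T1} for $s\le0$.\smallskip

{\it In the rest of the article $s>0$, and in the rest of this section the constants $c,C$ depend only on $N$ and $p$.} Let $r_j=2^{-j}$ for $j\in\Z$. For a finite positive measure $\nu$ and $a\in\{p,q\}$ set
\[
A_j(x)=r_j^{-s}\nu(B_{r_j}(x)),\qquad S_{a,k}(x)=\sum_{j\le k}A_j(x)^{a-1}.
\]
If $|x-y|\le r_j$, then $A_j(x)\le2^sA_{j-1}(y)$. Therefore
\begin{equation}\label{har}
S_{a,k}(x)\approx S_{a,k}(y)\approx S_{a,k-1}(y)\qquad\text{if }|x-y|\le r_k.
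\end{equation}
We say that $K$ satisfies $(D_\kappa)$ if there are a nonzero finite positive measure $\nu$ supported in $K$ and a constant $C_0$ such that
\begin{equation}\tag{$D_\kappa$}
S_{p,k}(x)^{\frac1{p+1}}\le C_0+\kappa S_{q,k}(x)\qquad\text{for all }x\in\R^N,\ k\in\Z.
\end{equation}
Multiplying $\nu$ by a positive constant only changes $C_0$.

\begin{lemma}\label{Ldy}
$(D_\kappa)$ implies $(W_{C\kappa})$, and $(W_\kappa)$ implies $(D_{C\kappa})$.
\end{lemma}

\begin{proof}
For a probability measure, $1+\W_{2,p'}[\nu]\approx1+S_{p,\infty}$ and $1+\W_{1,q'}[\nu]\approx1+S_{q,\infty}$. The first implication follows by letting $k\to\infty$.

For the second, fix $x$ and $k$. By the weak type inequality for the maximal function, there is $y\in B_{r_k}(x)$ at which $(W_\kappa)$ holds and
\[
\nu(B_t(y))\le C(t/r_k)^N\nu(B_{2r_k}(x))\qquad\text{for }0<t\le r_k.
\]
Then $A_j(y)\le C2^{-(j-k)(N-s)}A_{k-1}(x)$ for $j>k$. With \eqref{har} this gives $S_{q,\infty}(y)\le CS_{q,k}(x)$. Also $S_{p,k}(x)\le CS_{p,\infty}(y)$, and $(D_{C\kappa})$ follows.
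\end{proof}

Let $\I_1$ be the Riesz potential of order one and $\I_2=(-\Delta)^{-1}$ the Newtonian potential. Fix a smooth radial probability density $\phi$ which is positive exactly in $B_1$, and set
\[
\phi_j(x)=r_j^{-N}\phi(x/r_j),\qquad\psi_j=\I_2[\phi_{j+1}-\phi_j].
\]
Then $\psi_j(x)=r_j^{2-N}\psi_0(x/r_j)$. The function $\psi_0$ is smooth and radial, it vanishes outside $B_1$, and $|S^{N-1}|r^{N-1}\psi_0'(r)=-\int_{B_{2r}\setminus B_r}\phi$. So it is positive in $B_1$, and
\begin{equation}\label{psi}
c\,r_j^{2-N}\chi_{\overline B_{r_j/2}}\le\psi_j\le Cr_j^{2-N}\chi_{B_{r_j}},\qquad|\nabla\psi_j|\le Cr_j^{1-N}\chi_{B_{r_j}}.
\end{equation}
Moreover $\sum_{j\le k}\psi_j=\I_2[\phi_{k+1}]$, and $\sum_j\psi_j$ is the Newtonian kernel. Hence, for positive measures $\sigma_k$,
\begin{equation}\label{sum}
\I_2\Big[\sum_k\phi_{k+1}*\sigma_k\Big]=\sum_j\psi_j*\Big(\sum_{k\ge j}\sigma_k\Big).
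\end{equation}

\begin{lemma}\label{Lpt}
Let $(\mu_j)_{j\in\Z}$ be positive measures of uniformly bounded mass and $v=\sum_j\psi_j*\mu_j$. For $a\in\{p,q\}$ set
\[
\lambda_j(y)=r_j^{-s}\mu_j(B_{2r_j}(y)),\qquad\Gamma_{a,j}=\sum_{i\le j}2^{i-j}\lambda_i^{a-1}.
\]
Then, almost everywhere,
\[
v^p\le C\sum_j\phi_{j-1}*(\Gamma_{p,j}\,\mu_j),\qquad|\nabla v|^q\le C\sum_j\phi_{j-1}*(\Gamma_{q,j}\,\mu_j).
\]
\end{lemma}

\begin{proof}
For $b_j\ge0$ and $a>1$ we have $(\sum_jb_j)^a\le a\sum_jb_j(\sum_{i\le j}b_i)^{a-1}$. Take first $a=p$ and $b_j=r_j^{2-N}\mu_j(B_{r_j}(x))$, so that $v(x)\le C\sum b_j$. If $y\in B_{r_j}(x)$ and $i\le j$, then $b_i\le r_i^{-\alpha}\lambda_i(y)$. Since $\alpha(p-1)=2$,
\[
r_j^2\Big(\sum_{i\le j}b_i\Big)^{p-1}\le\Big(\sum_{i\le j}2^{(i-j)\alpha}\lambda_i(y)\Big)^{p-1}\le C\sup_{i\le j}2^{i-j}\lambda_i(y)^{p-1}\le C\Gamma_{p,j}(y).
\]
We integrate over $y\in B_{r_j}(x)$ against $r_j^{-N}\mu_j$, and use $\phi_{j-1}\ge cr_j^{-N}$ in $B_{r_j}$. This gives the first estimate. For the second, take $a=q$ and $b_j=r_j^{1-N}\mu_j(B_{r_j}(x))$. Since $q-1<1$ and $(\alpha+1)(q-1)=1$,
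\[
r_j\Big(\sum_{i\le j}b_i\Big)^{q-1}\le\Big(\sum_{i\le j}2^{(i-j)(\alpha+1)}\lambda_i(y)\Big)^{q-1}\le\Gamma_{q,j}(y),
\]
and we conclude in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{T1}: construction of a subsolution}

\begin{proposition}\label{Psub}
There are $\kappa_0,c_2>0$, depending on $N$ and $p$, such that if $(D_\kappa)$ holds with $\kappa\le\kappa_0$, then $K$ is not removable for $M\ge c_2\kappa$.
\end{proposition}

\begin{proof}
{\it Step 1. A superharmonic function.} Multiplying $\nu$ by a small constant we may assume $C_0\le\kappa$. Put
\[
\rho_k=(1+S_{q,k})^{\frac1{q-1}},\qquad\mu_k=\rho_k^{-1}\nu,\qquad v=\sum_{j\in\Z}\psi_j*\mu_j.
\]
With $\kappa_p=\kappa^{p+1}$ and $\kappa_q=1$, we then have
\begin{equation}\label{Sa}
S_{a,k}\le\kappa_a\rho_k^{a-1}\qquad\text{for }a\in\{p,q\}.
\end{equation}
The measures $\mu_k$ decrease to a measure $\mu_\infty$ supported in $K$, which may be zero. The function $v$ is positive, and it is smooth outside $K$. By \eqref{sum}, $v=\I_2[\omega]$ with
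\begin{equation}\label{om}
\omega=\mu_\infty+\sum_k\phi_{k+1}*(\mu_k-\mu_{k+1})\ge0 .
\end{equation}

\step{2} We claim that
\begin{equation}\label{up}
\I_2[v^p]\le C\kappa^{p+1}v,\qquad\I_2[\mu_\infty]+\I_2[|\nabla v|^q]\le Cv.
\end{equation}
Fix $j$ and a point of $\R^N$. By \eqref{Sa}, the sum of $A_i^{a-1}$ over the indices $i\ge j$ with $2^l\le\rho_i/\rho_j<2^{l+1}$ is at most $\kappa_a(2^{l+1}\rho_j)^{a-1}$. Summing over $l\ge0$,
\[
\sum_{i\ge j}A_i^{a-1}\rho_i^{-a}\le C\kappa_a\rho_j^{-1}.
\]
By \eqref{har}, $\lambda_i\le CA_{i-1}/\rho_{i-1}$. In particular $\lambda_i^{a-1}\le C\kappa_a$. As $\rho_k$ is nondecreasing in $k$,
\[
\sum_{k\ge j}\Gamma_{a,k}\,\rho_k^{-1}\le2\rho_j^{-1}\sum_{i\le j}2^{i-j}\lambda_i^{a-1}+2\sum_{i>j}\lambda_i^{a-1}\rho_i^{-1}\le C\kappa_a\rho_j^{-1}.
\]
In other words $\sum_{k\ge j}\Gamma_{a,k}\mu_k\le C\kappa_a\mu_j$. Now \eqref{up} follows from Lemma \ref{Lpt}, from \eqref{sum} and from $\mu_\infty\le\mu_j$.

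\step{3} We claim that
\begin{equation}\label{low}
v\le C\big(\I_2[\mu_\infty]+\I_2[|\nabla v|^q]\big).
\end{equation}
Fix $B=B_{r_j}(x)$, let $\omega'$ be the restriction of $\omega$ to $3B$, and let $k\ge j$. By the mean value theorem and \eqref{har},
\[
\mu_k-\mu_{k+1}\le CA_{k+1}^{q-1}\rho_k^{-q}\,\nu\le C\big(r_k^{-s}\mu_k(B_{r_k}(\cdot))\big)^{q-1}\mu_k.
\]
Since $\mu_k=\mu_\infty+\sum_{i\ge k}(\mu_i-\mu_{i+1})$, formula \eqref{om} shows that $\mu_k(E)\le\omega(E+B_{r_k})$ for Borel sets $E$. Hence, if $y\in B$ and $|z-y|<r_k$, both $\mu_k(B_{r_k}(y))$ and $\mu_k(B\cap B_{r_k}(z))$ are at most $\omega'(B_{3r_k}(z))$. We average over $z\in B_{r_k}(y)$, and use Fubini's theorem and $N+s(q-1)=(N-1)q$. This gives
\[
(\mu_k-\mu_{k+1})(B)\le C\int_{\R^N}\big(r_k^{1-N}\omega'(B_{3r_k}(z))\big)^qdz.
\]
Summing over $k\ge j$,
\begin{equation}\label{flux}
\mu_j(B)\le\mu_\infty(B)+C\|\I_1[\omega']\|_{L^q}^q.
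\end{equation}
Let $\eta\ge0$ be a smooth function supported in $4B$, equal to $1$ in $3B$, with $\|\nabla\eta\|_{L^N}\le C$. Let $0\le f\in C_c^\infty(\R^N)$ and $\zeta=\I_1[f]$. Since $q'<N$, the Calder\'on--Zygmund and Sobolev inequalities give $\|\nabla(\eta\zeta)\|_{L^{q'}}\le C\|f\|_{L^{q'}}$. Therefore
\[
\int f\,\I_1[\omega']\,dx\le\int\eta\zeta\,d\omega=\int\nabla v\cdot\nabla(\eta\zeta)\,dx\le C\|\nabla v\|_{L^q(4B)}\|f\|_{L^{q'}}.
\]
So the last term in \eqref{flux} is at most $C\int_{4B}|\nabla v|^q$. Multiplying \eqref{flux} by $r_j^{2-N}$ and summing over $j$, we obtain \eqref{low}.

\step{4} Let $\beta=c\kappa^{-(p+1)}$ and
\[
h=\I_2[\mu_\infty]+\I_2[|\nabla v|^q]-\beta\,\I_2[v^p]\qquad\text{in }\R^N\setminus K.
\]
If $c$ is small, \eqref{up} and \eqref{low} give $h\approx v$. The function $h$ is $C^2$ and $\Delta h=\beta v^p-|\nabla v|^q$. Set $z=h^2/v$ and $\xi=\ln(h/v)$. Then $z\approx v$, $\nabla\ln v=\nabla\ln z-2\nabla\xi$, and
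\[
\frac{\Delta z}z=2\frac{\Delta h}h-\frac{\Delta v}v+2|\nabla\xi|^2.
\]
Since $\Delta v\le0$,
\[
\frac{\Delta z}z\ge c\beta z^{p-1}-Cz^{q-1}\big(|\nabla\ln z|^q+|\nabla\xi|^q\big)+2|\nabla\xi|^2.
\]
By Young's inequality, $Cz^{q-1}|\nabla\xi|^q\le2|\nabla\xi|^2+C'z^{p-1}$. If $\kappa_0$ is small, we conclude that
\[
\Delta z\ge c\kappa^{-(p+1)}z^p-C|\nabla z|^q\qquad\text{in }\R^N\setminus K.
\]
Let $\tau^{p-1}=c\kappa^{-(p+1)}$. Then $\tau z$ is a positive subsolution as soon as $M\ge C\tau^{1-q}=c_2\kappa$, and Lemma \ref{Lsub} applies.
\end{proof}

\subsection{Proof of Theorem \ref{T1}: construction of the measure}

\begin{proposition}\label{Pmeas}
There are $M_0,c_3>0$, depending on $N$ and $p$, such that if $M\le M_0$, $\capa_{2,p'}(K)=0$ and $K$ is not removable, then $(D_{c_3M})$ holds.
\end{proposition}

\begin{proof}
We take $M_0\le1$. By Lemma \ref{Lsub} and \eqref{KO}, there is a solution $0\le u\le Cd_K^{-\alpha}$ in $\R^N\setminus K$ which is unbounded near $K$. Let $\kappa>0$ be a small number, to be chosen in Step 3. Let $J\ge4$, let $X$ be a maximal $r_J$-separated subset of $K$, and let $\mu_J=r_J^s\sum_{y\in X}\delta_y$. Fix a Lipschitz function $\varphi$ with $\chi_{B_2}\le\varphi\le\chi_{B_3}$.

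\step{1} {\it A discrete model.} Given numbers $\gamma_j(y)\in[0,\frac12]$ for $0\le j<J$ and $y\in X$, define successively, for $j=J-1,\dots,0$,
\begin{equation}\label{rec}
\Lambda_j(x)=r_j^{-s}\int\varphi\Big(\frac{x-y}{r_j}\Big)d\mu_{j+1}(y),\qquad
\mu_j=\frac{(1+\gamma_j)^{\frac1{q-1}}}{(1+\Lambda_j^{p-1})^{\frac1{p-1}}}\,\mu_{j+1}.
\end{equation}
On any ball $B$ of radius $r_j$ we have $\Lambda_j\ge r_j^{-s}\mu_{j+1}(B)$. Since $\mu_j\le C\Lambda_j^{-1}\mu_{j+1}$, this yields $\mu_j(B)\le Cr_j^s$. The same bound holds for $j=J$ because $X$ is separated. Consequently
\begin{equation}\label{bd}
\Lambda_j\le C,\qquad|\nabla\Lambda_j|\le C/r_j,\qquad\mu_j\approx\mu_{j+1}.
\end{equation}
So for $\kappa\le\kappa_1(N,p)$, the functions $\kappa\sum_{i=0}^j2^{i-j}\Lambda_i^{q-1}$ take values in $[0,\frac12]$. They depend continuously on the numbers $\gamma_j(y)$. By Brouwer's theorem we can choose these numbers so that
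\begin{equation}\label{fix}
\gamma_j=\kappa\sum_{i=0}^j2^{i-j}\Lambda_i^{q-1}\qquad\text{on }X,\quad 0\le j<J.
\end{equation}
We use \eqref{fix} to define $\gamma_j$ in all of $\R^N$.

\step{2} {\it The measure $\nu=\mu_0$ satisfies $(D_{C\kappa})$ for $k<J$.} Define $\rho_0=1$, and let $\rho_{j+1}/\rho_j$ be the fraction in \eqref{rec}, regarded as a function in $\R^N$. Then $\mu_j=\rho_j^{-1}\nu$. Since $q-1<\min\{1,p-1\}$, \eqref{bd} shows that $\Lambda_i^{p-1}$ and $\gamma_i$ vary by at most $C(|x-y|/r_i)^{q-1}$ between $x$ and $y$. Summing over $i<j$ we get $\rho_j(x)\approx\rho_j(y)$ for $|x-y|\le3r_j$. Hence
\begin{equation}\label{rl}
cA_j\le\rho_j\Lambda_j\le CA_{j-2}\qquad\text{for }0\le j<J.
\end{equation}
Let $g_j=\rho_j^{q-1}$. Because $\Lambda_j$ is bounded,
\begin{equation}\label{g}
g_{j+1}=g_j(1+\gamma_j)(1+\Lambda_j^{p-1})^{-\frac1{p+1}}\le g_j+g_j\gamma_j-c\,g_j\Lambda_j^{p-1}.
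\end{equation}
In particular $g_j\le(\frac32)^{j-i}g_i$ for $i\le j$. By \eqref{fix} and \eqref{rl},
\[
g_j\gamma_j\le\kappa\sum_{i=0}^j\big(\tfrac34\big)^{j-i}(\rho_i\Lambda_i)^{q-1}\le C\kappa\sum_{i=0}^j\big(\tfrac34\big)^{j-i}A_{i-2}^{q-1}.
\]
Summing \eqref{g} from $0$ to $k<J$, we obtain
\[
g_{k+1}+c\sum_{j=0}^kg_j\Lambda_j^{p-1}\le G_k:=1+C\kappa S_{q,k}.
\]
Thus $g_j\le G_k$ for $j\le k$. Since $\rho_j^{p-1}=g_j^{p+1}$, \eqref{rl} gives
\[
\sum_{j=0}^kA_j^{p-1}\le C\sum_{j=0}^kg_j^{p+1}\Lambda_j^{p-1}\le CG_k^{p+1}.
\]
By Step 1, $\nu(K)$ is bounded independently of $J$, and so is $\sum_{j<0}A_j^{p-1}$. Therefore
\begin{equation}\label{DJ}
S_{p,k}^{\frac1{p+1}}\le C_0+C\kappa S_{q,k}\qquad\text{in }\R^N,\text{ for }k<J,
\end{equation}
with $C_0$ independent of $J$.

\step{3} {\it A supersolution.} Let $v=\sum_{j=0}^J\psi_j*\mu_j$. It is smooth, and
\[
-\Delta v=\phi_{J+1}*\mu_J-\phi_0*\mu_0+\sum_{j=0}^{J-1}\phi_{j+1}*(\mu_j-\mu_{j+1}).
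\]
Here $\phi_0*\mu_0\le C$, and $\mu_j-\mu_{j+1}\ge(\gamma_j-C\Lambda_j^{p-1})\mu_{j+1}$ by \eqref{rec}.

For the negative terms we have
\[
\phi_{j+1}*(\Lambda_j^{p-1}\mu_{j+1})(x)\le C\big(r_j^{2-N}\mu_{j+1}(B_{4r_j}(x))\big)^p.
\]
By \eqref{psi} and \eqref{bd}, this is at most $C(\psi_{j-3}*\mu_{j-3})^p(x)$ if $j\ge3$, and at most $C$ if $j<3$. The sum over $j$ is thus at most $Cv^p+C$.

For the positive terms we apply Lemma \ref{Lpt}, with $\mu_j=0$ if $j<0$ or $j>J$. We have $\lambda_i\le C\Lambda_{\max\{i-2,0\}}$ for $0\le i\le J$. Hence $\kappa\Gamma_{q,j}\mu_j\le C\gamma_{j-2}\mu_{j-1}$ for $2\le j\le J$, while the terms $j=0,1$ in the lemma are bounded. This gives
\[
\kappa|\nabla v|^q\le C+C\sum_{j=0}^{J-1}\phi_{j+1}*(\gamma_j\mu_{j+1}).
\]
Altogether,
\begin{equation}\label{sup}
-\Delta v+Cv^p+C\ge c\kappa|\nabla v|^q\qquad\text{in }\R^N.
\end{equation}

Let $G=\{x:\dist(x,X)>2r_J\}$. On $\partial G$ we have $d_K\ge r_J$, so $u\le Cr_J^{-\alpha}$. There we also have $v\ge\psi_{J-2}*\mu_{J-2}\ge cr_J^{-\alpha}$. Choose $a=a(N,p)$ so large that $av\ge u$ on $\partial G$ and $a^{p-1}\ge C$, where $C$ is the constant in \eqref{sup}. Then choose $b$ with $b^p=Ca$, and $\kappa=Ma^{q-1}/c$. We have $\kappa\le\kappa_1$ if $M_0$ is small. Since $(av+b)^p\ge a^pv^p+b^p$, \eqref{sup} gives $\LL(av+b)\ge0$. By comparison, $u\le av+b$ in $G$.

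\step{4} {\it Passage to the limit.} Fix $x_0\notin K$ with $u(x_0)>a+b$. For large $J$ we have $x_0\in G$, hence $v(x_0)\ge1$. Only the indices $j\ge0$ with $r_j>d_K(x_0)$ contribute to $v(x_0)$, and $\mu_j\le C^j\nu$. So $\nu(K)$ is bounded below independently of $J$. Along a subsequence $J\to\infty$, the measures $\nu$ converge weakly to a nonzero measure supported in $K$. The mass of an open ball is lower semicontinuous, and the mass of a closed ball is upper semicontinuous. So \eqref{DJ} passes to the limit, after doubling the radii on the right-hand side, which only changes $C$. This is $(D_{c_3M})$.
\end{proof}

\noindent{\it End of the proof of Theorem \ref{T1}.} (i) If $M\ge m^*$, then $n\ge N$ and no set is removable. If $M<m^*$, Lemma \ref{Ldy} gives $(D_\kappa)$ with $\kappa=CM/c_1$. For $c_1$ large we have $\kappa\le\kappa_0$ and $c_2\kappa\le M$, and Proposition \ref{Psub} applies.

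(ii) If $\capa_{2,p'}(K)>0$, then $(W_\kappa)$ holds for every $\kappa$. The potentials of $\delta_0$ are constant multiples of $(|x|^{-s(p-1)}-1)_+$ and $(|x|^{-s(q-1)}-1)_+$. So every $K$ satisfies $(W_C)$, which settles the case $M>M_0$ if $c_1\ge C/M_0$. The remaining case follows from Proposition \ref{Pmeas} and Lemma \ref{Ldy}. \qed

\subsection{Proof of the Corollaries}

Corollary \ref{C1} was obtained in Section \ref{Snc}. For Corollary \ref{C2}, a subsolution remains a subsolution when $M$ increases. By Lemma \ref{Lsub} the threshold $M(K)$ exists, and the two bounds restate Theorem \ref{T1}. If $\HH^s(K)>0$, Frostman's lemma gives a probability measure on $K$ with $\nu(B_t(x))\le C_Kt^s$. Then $\W_{2,p'}[\nu]\le C_K^{p-q}\W_{1,q'}[\nu]$. Since $\frac{q-1}{p-1}<1$, $(W_\kappa)$ holds for every $\kappa$. \qed

\section{Dimension of singular sets}

In this section $q=\frac{2p}{p+1}$, $s>0$ and $0<M<m^*$, so that $2p'<n<N$. The constants may depend on $M$ unless otherwise stated. If $\dim_HK<N-2$, then $\R^N\setminus K$ is connected, and a nontrivial nonnegative solution $u$ in this set is positive by the strong maximum principle. We write $u=w^{-\alpha}$. By \eqref{w}, for any $m$,
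\begin{equation}\label{div}
-\operatorname{div}(w^{1-m}\nabla w)=w^{-m}\big(\Psi(|\nabla w|)+(m-n)|\nabla w|^2\big).
\end{equation}
In particular $w^{2-n}=u^{(n-2)/\alpha}$ is subharmonic.

\subsection{Proof of Theorem \ref{T2}}

Let $0<d<s$ and let $m_k\ge2$ be integers. Start with a closed cube of side $\varepsilon_0=1$. Divide each cube of generation $k-1$ into $m_k^N$ equal cubes of side $\ell_k=\varepsilon_{k-1}/m_k$, and keep in each of them the concentric closed cube of side $\varepsilon_k=\varepsilon_{k-1}m_k^{-N/d}$. There are $\varepsilon_k^{-d}$ cubes of generation $k$, and the set $X_k$ of their centres is $\ell_k$-separated. Let $K$ be the limit set, and let $\nu$ be the probability measure on $K$ giving mass $\varepsilon_k^d$ to each cube of generation $k$. For $\varepsilon_k\le t<\varepsilon_{k-1}$,
\[
\nu(B_t(x))\le C(1+t/\ell_k)^N\varepsilon_k^d\le C\big(\varepsilon_k^d+t^N\varepsilon_{k-1}^{d-N}\big)\le Ct^d,
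\]
with $C=C(N)$. Hence $0<\HH^d(K)<\infty$, and
\begin{equation}\label{count}
\#(X_k\cap B_t(x))\le C(t/\varepsilon_k)^d\qquad\text{for }t\ge\varepsilon_k.
\end{equation}

\noindent{\it Proof of (i).} Take $m_k=2$ and $d=s-e$ with $0<e\le s/2$. Then $K$ is self-similar and $\nu(B_t(y))\ge ct^d$ for $y\in K$ and $t\le1$. For $0<d_K(x)<1$ it follows that
\[
\W_{2,p'}[\nu](x)\le\frac Ce\,d_K(x)^{-e(p-1)},\qquad\W_{1,q'}[\nu](x)\ge\frac ce\Big((2d_K(x))^{-e(q-1)}-1\Big),
\]
with constants depending only on $N$ and $p$. Thus $(W_\kappa)$ holds with $\kappa=Ce^{\frac p{p+1}}$. By Theorem \ref{T1}, $K$ is not removable if $e$ is small.\smallskip

\noindent{\it Proof of (ii).} Take $m_k=k+1$, so that $\varepsilon_k/\ell_k\to0$. Suppose that $u$ is a positive solution in $\R^N\setminus K$. Let $y\in X_k$ with $k$ large. In the annulus $\sqrt N\varepsilon_k\le|x-y|\le\ell_k/4$, the subharmonicity of $u^{(n-2)/\alpha}$ and \eqref{KO} give
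\[
u(x)^{\frac{n-2}\alpha}\le C\varepsilon_k^{N-n}|x-y|^{2-N}+C\ell_k^{2-n}.
\]
Let $L\ge\sqrt N$, and define $J=J(k)$ by $L\varepsilon_k\le r_J/2<2L\varepsilon_k$. For $k$ large, depending on $L$, we obtain
\begin{equation}\label{small}
\big(r_J^\alpha u\big)^{\frac{n-2}\alpha}\le CL^{n-N}\qquad\text{on the spheres }\partial B_{r_J/2}(y),\ y\in X_k.
\end{equation}
For $\tau>0$ and $e=(q-1)(s-d)/2$ put
\[
\sigma=\tau r_J^s\sum_{y\in X_k}\delta_y,\qquad\mu_j=(2-2^{-e(J-j)})\sigma\quad(j\le J),\qquad v=\sum_{j\le J}\psi_j*\mu_j.
\]
We use the notation of Lemma \ref{Lpt}. If $4r_j\le\ell_k$, then $\lambda_j\le2\tau(r_J/r_j)^s$. Otherwise \eqref{count} gives $\lambda_j\le C\tau L^d(r_J/r_j)^{s-d}$, and $r_J/r_j\le16L\varepsilon_k/\ell_k$. So for $k$ large, $\lambda_j\le C\tau(r_J/r_j)^{(s-d)/2}$ for all $j\le J$, with $C$ independent of $L$. Lemma \ref{Lpt} yields
\[
|\nabla v|^q\le C\tau^{q-1}\sum_{j\le J}2^{-e(J-j)}\phi_{j-1}*\sigma,
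\qquad\text{while}\qquad
-\Delta v\ge c\sum_{j<J}2^{-e(J-j)}\phi_{j+1}*\sigma.
\]
We fix $\tau$ so small that $-\Delta v\ge M|\nabla v|^q$. On the spheres in \eqref{small} we have $v\ge c\tau r_J^{-\alpha}$, and we fix $L$ so large that $u\le v$ there. By comparison, $u\le v\le2\I_2[\sigma]$ outside the balls $B_{r_J/2}(y)$. The mass of $\sigma$ is at most $C\tau L^s\varepsilon_k^{s-d}$, which tends to $0$ as $k\to\infty$. Hence $u=0$, a contradiction. By Lemma \ref{Lsub}, $K$ is removable.\smallskip

Finally, let $K_0$ be the set in (i), of dimension $d_0$, and let $K_1$ be a set from (ii) of dimension $d_1>d_0$. If $\capa_{k,b}(K_0)>0$, then $N-kb\le d_0<d_1$, so $\capa_{k,b}(K_1)>0$ by \cite[Section 5.1]{AH}. The set $K_0$ is covered by $Ct^{-d_0}$ balls of diameter $t$. So if $\HH^h(K_0)>0$, then $h(t)\ge ct^{d_0}$ for small $t$, and $\HH^h(K_1)=\infty$. This proves the last assertion. \qed

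\subsection{Proof of Theorem \ref{T3}}

The term $\Psi(|\nabla w|)$ in \eqref{div} vanishes where $|\nabla w|=t_*$. The next lemma shows that it cannot be small on average unless $n$ is an integer. We denote by $\MM$ the centred Hardy--Littlewood maximal operator.

\begin{lemma}\label{Lrig}
Assume that $n$ is not an integer. There is $\epsilon=\epsilon(N,p,M)>0$ with the following property. Let $u=w^{-\alpha}$ be a positive solution in an open set $G$, let $0\le\eta\in C^\infty(\R^N)$ have its support in $G$, and let $\eta(x)>0$. Then
\begin{equation}\label{rig}
\frac{w(x)^2}{\eta(x)^2}\,\MM\big[|\nabla\eta|^2\big](x)+\MM\big[\Psi(|\nabla w|)\chi_{E_x}\big](x)\ge\epsilon,
\end{equation}
where $E_x$ is the subset of $G$ on which both $w/w(x)$ and $\eta/\eta(x)$ lie in $(\frac12,2)$.
\end{lemma}

\begin{proof}
By translation and scaling we may assume $x=0$ and $w(0)=\eta(0)=1$. If the lemma fails, there are such $w_k,\eta_k$ with
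\begin{equation}\label{to0}
\MM\big[|\nabla\eta_k|^2+f_k\big](0)\to0,\qquad\text{where }f_k=\Psi(|\nabla w_k|)\chi_{E_0}.
\end{equation}
Take $\vartheta\in C_c^\infty((\frac12,2))$ equal to $1$ on $[\frac34,\frac54]$. Take a smooth nondecreasing function $\beta$, with $\beta'$ supported in $(\frac12,2)$ and $\beta(t)=t-1$ on $[\frac34,\frac54]$. The functions $z_k=\vartheta(\eta_k)\beta(w_k)$, extended by $0$, are $C^2$ and uniformly bounded in $\R^N$. They satisfy $\Delta z_k=F_k+\operatorname{div}Y_k$ with
\[
F_k=\vartheta(\eta_k)\Delta\beta(w_k)+\nabla\vartheta(\eta_k)\cdot\nabla\beta(w_k),\qquad Y_k=\beta(w_k)\nabla\vartheta(\eta_k).
\]
Since $t^2\le C(1+\Psi(t))$, equation \eqref{w} gives
\begin{equation}\label{zk}
|\nabla z_k|^2+|F_k|\le C\big(1+f_k+|\nabla\eta_k|^2\big),\qquad|Y_k|\le C|\nabla\eta_k|.
\end{equation}
By \eqref{to0}, $F_k$ is equi-integrable in $B_1$ and $Y_k\to0$ in $L^2(B_1)$. Along a subsequence, $z_k$ converges weakly in $W^{1,2}(B_1)$ and a.e. to a function $z$, which is Lipschitz by \eqref{zk}. Testing the equation with $\zeta(z_k-z)$, $\zeta\in C_c^\infty(B_1)$, shows that the convergence is strong in $W^{1,2}_{loc}(B_1)$.

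For a $C^1$ function $f$, the mean of $|f-f(0)|$ over $B_r$ is at most $Cr\MM[|\nabla f|](0)$. Applied to $\eta_k$ and to $z_k$, this gives $\eta_k\to1$ in $L^1(B_1)$ and $z(0)=0$. Let $B\Subset B_1$ be a ball centred at $0$ in which $|z|\le\frac18$. Consider the open subset of $B$ where $|\eta_k-1|<\frac14$ and $|z_k|<\frac14$. The measure of its complement in $B$ tends to $0$. On this subset $w_k=1+z_k$, so that
\[
\Psi(|\nabla z_k|)=f_k,\qquad F_k=\frac{(n-1)|\nabla z_k|^2-f_k}{1+z_k}.
\]
In the limit, the positive function $h=(1+z)/t_*$ satisfies
\[
|\nabla h|=1,\qquad\Delta h=\frac{n-1}h\qquad\text{in }B,
\]
and it is smooth by elliptic regularity. Along the integral curve of $\nabla h$ issued from $0$ we have $h=h(0)+\tau$ and $\frac d{d\tau}D^2h=-(D^2h)^2$. If $a_1,\dots,a_N$ are the eigenvalues of $D^2h(0)$, it follows that
\[
\sum_i\frac{a_i}{1+a_i\tau}=\frac{n-1}{h(0)+\tau}
\]
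for small $\tau$, hence as an identity of rational functions. Multiplying by $\tau$ and letting $\tau\to\infty$, we find that $n-1$ is the number of nonzero $a_i$. This is a contradiction.
\end{proof}

\noindent{\it Proof of the theorem.} The inequality $d_M<s$ is Theorem \ref{T2}(i). In Steps 1--3 we let $2p'<m<N$ and $\dim_HK<N-m$, and we suppose that $u=w^{-\alpha}$ is a positive solution in $\R^N\setminus K$. We reach a contradiction if $m>n$, and also if $n$ is not an integer and $m<n$ is close enough to $n$.

\step{1} {\it An integral identity.} The subharmonic function $u^{(n-2)/\alpha}$ tends to $0$ at infinity, so it is $O(|x|^{2-N})$. Since $n<N$, it follows that $|x|^\alpha u\to0$. For $\alpha<b<N-2$ and $\epsilon$ small depending on $b$, the function $\epsilon R^{b-\alpha}|x|^{-b}$ is a supersolution in $\{|x|>R\}$, for every $R$. Taking $R$ large, we get $u=O(|x|^{-b})$ for every $b<N-2$.

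By \eqref{KO} and scaling, $|\nabla u|=O(|x|^{-\alpha-1})$. We may then regard \eqref{E} as a linear equation whose first and zero order coefficients are $O(|x|^{-1})$ and $O(|x|^{-2})$. Harnack's inequality and interior estimates \cite{GT} give $|\nabla u|\le Cu/|x|$ at infinity. Therefore, for large $|x|$,
\[
w^{-m}(1+|\nabla w|^2)\le C|x|^{-2}u^{\frac{m-2}\alpha}=O(|x|^{-N-\delta})
\]
for some $\delta>0$, because $m-2>\alpha$.

Let $\zeta\in C_c^\infty(\R^N)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ near $K$, and put $\eta=1-\zeta$. We have shown that
\[
Y:=\int(\eta/w)^m(1+|\nabla w|^2)\,dx
\]
is finite. Multiply \eqref{div} by $\eta^m$ and integrate by parts. The boundary term at infinity vanishes, and H\"older's inequality gives
\begin{equation}\label{en}
\begin{aligned}
\int(\eta/w)^m\big(\Psi(|\nabla w|)+(m-n)|\nabla w|^2\big)dx&=m\int(\eta/w)^{m-1}\nabla w\cdot\nabla\eta\,dx\\
&\le mY^{1-\frac1m}\|\nabla\eta\|_{L^m}.
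\end{aligned}
\end{equation}

\step{2} We claim that, if $n$ is not an integer,
\begin{equation}\label{coer}
Y\le C\int(\eta/w)^m\Psi(|\nabla w|)\,dx+C\|\nabla\eta\|_{L^m}^m,
\end{equation}
with $C$ depending only on $N,p,M$. Since $t^2\le C(1+\Psi(t))$, it is enough to estimate $\int(\eta/w)^m$.

At the points where the first term in \eqref{rig} is at least $\epsilon/2$, we have $(\eta/w)^m\le C(\MM[|\nabla\eta|^2])^{m/2}$. As $m/2>p'>1$, the maximal theorem bounds their contribution by $C\|\nabla\eta\|^m_{L^m}$.

For $i,l\in\Z$, let $T_{i,l}$ be the set of the remaining points with $2^i\le w<2^{i+1}$ and $2^l\le\eta<2^{l+1}$. Let
\[
T^*_{i,l}=\{2^{i-1}<w<2^{i+2},\ 2^{l-1}<\eta<2^{l+2}\}.
\]
On $T_{i,l}$ we have $\MM[\Psi(|\nabla w|)\chi_{T^*_{i,l}}]\ge\epsilon/2$. By the weak type inequality, $|T_{i,l}|\le C\int_{T^*_{i,l}}\Psi(|\nabla w|)$. We multiply by $2^{(l-i)m}$ and sum. The sets $T^*_{i,l}$ have bounded overlap, and \eqref{coer} follows.

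\step{3} If $m>n$, then $\Psi(t)+(m-n)t^2\ge c(1+t^2)$, and \eqref{en} gives $Y\le C\|\nabla\eta\|_{L^m}^m$. If $n$ is not an integer and $m<n$, then \eqref{en} and \eqref{coer} give
\[
Y\le C(n-m)Y+CY^{1-\frac1m}\|\nabla\eta\|_{L^m}+C\|\nabla\eta\|_{L^m}^m.
\]
So the same bound holds for $m=n-\delta_0$, with $\delta_0=\delta_0(N,p,M)>0$ small.

Since $\dim_HK<N-m$, we have $\capa_{1,m}(K)=0$. We can therefore let $\zeta\to0$ in $W^{1,m}(\R^N)$ and a.e. Fatou's lemma gives $\int w^{-m}dx=0$, which is absurd. By Lemma \ref{Lsub}, we have proved that $d_M\ge N-n$, and that $d_M\ge N-n+\delta_0$ if $n$ is not an integer.

\step{4} {\it The integer case.} Let $n$ be an integer and write $x=(y,z)\in\R^{N-n}\times\R^n$. By \eqref{w}, $U=(t_*|z|)^{-\alpha}$ is a solution in $\{z\ne0\}$. For $|y|<1$ let $h(y)=(\epsilon(1-|y|^2))^{-\alpha}$. Then $\Delta h\le C\epsilon^2h^p\le h^p$ if $\epsilon$ is small. Put $\underline u=(U-h)_+$ for $|y|<1$, and $\underline u=0$ for $|y|\ge1$. This function is nontrivial and continuous outside the disc $K=\{|y|\le1,\ z=0\}$. Where it is positive we have $|\nabla\underline u|\ge|\nabla U|$, and therefore
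\[
\LL\underline u\le\Delta h+(U-h)^p-U^p\le\Delta h-h^p\le0.
\]
By Lemma \ref{Lsub} the disc $K$ is not removable. Its dimension is $N-n$, so $d_M=N-n$. \qed

\end{document}
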